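\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{tm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\En{{\mathcal E}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{The far dissipation range of the randomly forced Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary solution of the Burgers equation
$$\partial_tu+u\,\partial_xu=\nu\,\partial_x^2u+\dot W(t,x)$$
on the circle, where $\nu\in(0,1]$ and the Gaussian force $\dot W$ is white in time and homogeneous and analytic in space. We determine the decay of the energy spectrum beyond the dissipation scale. Almost every sample has exponentially decaying Fourier coefficients, but the mean spectrum is a stretched exponential. If $\En_K$ is the average of $|\hat u_k|^2$ over $K\le k<2K$, then
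$$\log\E\big[(\En_K/\nu^2)^p\big]\sim-c_*(p\nu K)^{3/4}\qquad\text{as }\nu K\to\infty$$
for every $p>0$, uniformly in $\nu$. Earlier estimates gave only decay faster than every power. As a consequence we obtain, for this model and with the exact rate, the intermittency of the dissipation range predicted by Kraichnan and by Frisch and Morf. For a class of forces that includes forcing of the first mode, we compute $c_*$ and prove the law for each individual Fourier mode. The proofs rest on sharp asymptotics for the probability that a complex pole comes close to the real axis.
\end{abstract}

\maketitle

\section{Introduction}
The randomly forced Burgers equation is the standard one-dimensional model of turbulence, and one of the few for which the statistical laws can be proved; see the survey of Bec and Khanin \cite{BeKh} and the book of Boritchev and Kuksin \cite{BK}. In this paper we find the form of its energy spectrum at wave numbers beyond the dissipation scale, and we show how strongly these wave numbers are intermittent.

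The equation is
\begin{equation}\label{burgers}
du=(\nu u_{xx}-uu_x)\,dt+dW,\qquad x\in\T=\R/2\pi\mathbb Z,\qquad\int_\T u\,dx=0,
\end{equation}
where $\nu\in(0,1]$ and $W$ is a centered Gaussian field with $\E[W(t,x)W(s,y)]=(t\wedge s)\chi(x-y)$. We assume throughout that
\begin{equation}\label{chi}
\chi(x)=\sum_{k\ge1}\chi_k\cos kx\not\equiv0,\qquad\chi_k\ge0,\qquad\sum_{k\ge1}\chi_ke^{4\sigma k}<\infty
\end{equation}
for some $\sigma>0$. This covers every homogeneous force with finitely many modes. Let $u$ have the stationary distribution, and put
$$\hat u_k=\frac1{2\pi}\int_\T u(x)e^{-ikx}dx,\qquad\En_K=\frac1K\sum_{K\le k<2K}|\hat u_k|^2 .$$

The shape of a turbulent spectrum in the far dissipation range is an old question. Kraichnan \cite{Kr59} predicted exponential decay, up to a power. He later argued \cite{Kr67} that such scales must be intermittent at every Reynolds number, and increasingly so as the wave number grows. Frisch and Morf \cite{FM} traced this effect to complex singularities that happen to lie near the real axis. For the Navier--Stokes equations there are upper bounds on the spectrum; see Doering and Titi \cite{DT} for deterministic forces, and Bricmont et al.\ \cite{BKL} and Mattingly \cite{Ma} for forces that are white in time.

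For \eqref{burgers}, the stationary state was constructed by Sinai \cite{Si}, and its inviscid limit by E et al.\ \cite{EKMS}. Boritchev \cite{Bo} and Boritchev and Kuksin \cite{BK} proved that the spectrum, averaged over wide layers, is of order $K^{-2}$ in the inertial range $1\ll K\ll1/\nu$. In the dissipation range their Sobolev estimates give $\E\En_K\le C_m\nu^2(\nu K)^{-m}$ for all large $m$. We know of no earlier result that identifies the true decay. We prove that
\begin{equation}\label{law}
\log\E\big[(\En_K/\nu^2)^p\big]\sim-4I^{1/4}\Big(\frac{4\pi}{3}\,p\,\nu K\Big)^{3/4}\qquad(\nu K\to\infty),
\end{equation}
where $I\in(0,\infty)$ depends only on $\chi$. Thus the mean spectrum is not exponential. The limit is uniform in $\nu$, so it describes the far dissipation range at all Reynolds numbers at once. Our results concern only the Burgers model, and only the leading term of the logarithm.

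There is a simple \textbf{physical explanation} of the exponent $3/4$. A viscous shock of size $U$ has a hyperbolic tangent profile with poles at distance $2\pi\nu/U$ from the real axis. It contributes about $4\nu^2e^{-4\pi\nu k/U}$ to $|\hat u_k|^2$. Spectra were computed from such profiles by Saffman \cite{Sa} and Kida \cite{Ki}. The instanton calculations of Balkovsky et al.\ \cite{BFKL} and of Chernykh and Stepanov \cite{CS} indicate that a shock of size $U$ has probability about $e^{-IU^3}$. The product of the two factors is largest when $U$ is of order $(\nu k)^{1/4}$.

A proof has to overcome three difficulties. The solution is known only approximately on the real line, whereas $\hat u_k$ is exponentially small. Shocks need not have the hyperbolic tangent form, and different poles may cancel. Finally, no power of $\nu$ may be lost. We show that, outside an event of negligible probability, the Cole--Hopf transform of $u$ is everywhere locally close to the Laplace transform of a probability measure, with a defect whose integral is controlled by the total variation of $u$. It follows that the number of poles near the real axis is bounded independently of $\nu$, and that these poles determine $\hat u_k$. Laplace transforms arise here as they do in Widder's description of positive ancient solutions of the heat equation \cite{Wi}, which Gallay and Scheel \cite{GS} applied to viscous shocks.

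The paper is arranged as follows. Section 2 collects preliminary facts. Section 3 contains the large deviation estimate that defines $I$. In Section 4 we study the complex singularities; the result there is Theorem \ref{thm:radius}. Our main result, Theorem \ref{thm:spectrum}, is in Section 5. In Section 6 we compute $I$ and treat individual modes for a class of forces. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on $\nu$.

\section{Preliminaries}

Let $\mathcal X$ be the Banach space of real, mean zero functions on $\T$ that extend continuously to $|\Im z|\le\sigma$ and holomorphically to its interior, with the supremum norm on this strip. For a continuous path $w$ in $\mathcal X$ write $|w|_T=\sup_{t\le T}\|w(t)\|_{\mathcal X}$. By \eqref{chi}, $W$ is a Wiener process in $\mathcal X$. Fernique's theorem and scaling give
\begin{equation}\label{fernique}
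\P(|W|_T>r)\le Ce^{-cr^2/T}.
\end{equation}
The Cameron--Martin space $H$ of $W(1)$ is the Hilbert space with reproducing kernel $\chi(x-y)$.

We use the following result of \cite{Si,Bo,BK}. Equation \eqref{burgers} has a unique stationary distribution. It is carried by smooth functions, and under it every Sobolev norm has finite moments of all orders. By uniqueness it is invariant under translations.

Given $U\ge1$ and a stationary solution $u$, put
\begin{equation}\label{scaling}
\eps=\nu/U,\qquad v(t)=U^{-1}u(t/U),\qquad w(t)=U^{-1}W(t/U).
\end{equation}
Then $w$ has the law of $U^{-3/2}W$ and is independent of $v(0)$. Each $v(t)$ has the law of $u/U$, and
\begin{equation}\label{det}
v(t)=v(0)+\int_0^t(\eps v_{xx}-vv_x)\,ds+w(t).
\end{equation}
\emph{In all limits as $U\to\infty$, the viscosity $\nu\in(0,1]$ may depend arbitrarily on $U$.} In particular $\eps\to0$, and the limits are uniform in $\nu$.

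We write $\|\cdot\|$ for the norm of $L^1(\T)$. Let $\B_M$ be the set of mean zero functions with $v_x\le M$ in the sense of distributions. Its elements are bounded by $2\pi M$ and have total variation at most $4\pi M$, and $\B_M$ is compact in $L^1$. Since $v(x)-Mx$ is nonincreasing, we have the following fact.
\begin{equation}\label{star}
\parbox{0.85\textwidth}{If $v_n\in\B_M$, $\|v_n-v\|\to0$ and $x_n\to x$, then every limit point of $v_n(x_n\pm)$ lies in $[v(x+),v(x-)]$.}
\end{equation}
Hence the size of the largest shock,
$$J(v)=\max_x\,\big(v(x-)-v(x+)\big),$$
is upper semicontinuous on $\B_M$.

In the next lemma \eqref{det} is a deterministic equation, with $\eps\in(0,1]$, a smooth mean zero initial value, and a continuous path $w$ in $\mathcal X$ with $w(0)=0$. Define the potential
$$\phi(t,x)=\int_0^xv(0,y)\,dy+\int_0^t\big(\eps v_x-\tfrac12v^2\big)(s,x)\,ds,\qquad\text{so that }\phi_x=v-w.$$

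\begin{lem}\label{lem:det}
(i) We have $v_x(t,x)\le C\big(\min\{t^{-1},\max v_x(0,\cdot)\}+|w|_t+\eps\big)$.

(ii) The $L^1$ distance between two solutions with the same $\eps$ and $w$ is nonincreasing.

(iii) Suppose that $\eps_n\to0$, $|w_n-w|_T\to0$, $v_n(0)\in\B_M$ and $\|v_n(0)-v_0\|\to0$. Then $\phi_n$ converges uniformly on $[0,T]\times\T$ to the viscosity solution $\phi$ of
$$\phi_t+\tfrac12(\phi_x+w)^2=0,\qquad\phi(0,x)=\int_0^xv_0,$$
and $v_n(T)\to\phi_x(T)+w(T)$ in $L^1$.
\end{lem}

\begin{proof}
Let $m(s)=\max_x(v-w)_x$, and let $b=C|w|_t$ bound the $C^3$ norm of $w$ on $[0,t]$. Differentiate \eqref{det} in $x$ and evaluate at a maximum point. Using $|v|\le2\pi m+b$ we obtain
$$m'\le-(m-b)_+^2+(2\pi m+b)b+\eps b .$$
So $m'\le-m^2/2$ whenever $m\ge C(b+\eps)$, which gives (i). Part (ii) is the usual $L^1$ contraction, since $w$ cancels in the equation for the difference.

For (iii), note that $\phi_n$ solves $\phi_t+\frac12(\phi_x+w_n)^2=\eps_n(\phi_{xx}+\partial_xw_n)$. The limiting Hamiltonian is continuous, and its $x$-derivative is $O(1+|\phi_x|)$. The stability and comparison theorems for viscosity solutions \cite{CIL} therefore give uniform convergence. By (i) all $v_n(T)$ lie in one compact set $\B_{M'}$, so they converge in $L^1$.
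\end{proof}

When $v_0=0$ and $w(t)=\int_0^tf(s)\,ds$, we denote the limit of $v_n(T)$ by $\mathcal S_T(f)$. It is the entropy solution at time $T$ of $v_t+vv_x=f$, $v(0)=0$. If $f=F_x$ is continuous, the Lax--Oleinik formula says that $\mathcal S_T(f)=h_x$, where
\begin{equation}\label{lax}
h(x)=\min_{\gamma(T)=x}\int_0^T\big(\tfrac12\dot\gamma^2+F(t,\gamma)\big)\,dt .
\end{equation}

\section{Estimates on the probability of strong shocks}

For a mean zero function $v\in L^1(\T)$ define
$$V_T(v)=\inf\Big\{\frac12\int_0^T\|f(t)\|_H^2\,dt:\ \mathcal S_T(f)=v\Big\},$$
$$V(v)=\sup_{\eta>0}\ \inf\{V_T(\tilde v):\ T>0,\ \|\tilde v-v\|<\eta\}.$$
The function $V$ is lower semicontinuous and invariant under translations. Replacing $f(t)$ by $\lambda^2f(\lambda t)$ shows that $V(\lambda v)=\lambda^3V(v)$ for $\lambda>0$.

The next proposition is auxiliary. Its proof follows the Freidlin--Wentzell scheme for invariant measures, as in Sowers \cite{So}; see Bai et al.\ \cite{BFZ} for the Burgers equation with fixed viscosity. We include it because here the viscosity vanishes with the noise.

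\begin{prop}\label{prop:ldp}
As $U\to\infty$, the law of $u/U$ satisfies the large deviation principle in $L^1$ with speed $U^3$ and rate function $V$. Each set $\{V\le a\}$ is a compact subset of some $\B_M$. There is $M_0$ such that
\begin{equation}\label{tight}
\P(u/U\notin\B_M)\le Ce^{-cM^2U^3}\qquad(M\ge M_0,\ U\ge1).
\end{equation}
\end{prop}

\begin{proof}
We use the notation \eqref{scaling}. Lemma \ref{lem:det}(i) at $t=1$ and \eqref{fernique} give \eqref{tight}, and hence exponential tightness.

Let $v^T$ be the solution of \eqref{det} at time $T$ started from zero. By Lemma \ref{lem:det}(iii), the maps $w\mapsto v^T$ converge uniformly on compact sets to a continuous map. Schilder's theorem and the contraction principle for such maps \cite[Theorem 2.4]{Va} show that $v^T$ satisfies the large deviation principle with rate $V_T$.

Fix $\eta>0$. By Lemma \ref{lem:det}(i) there are $T_0,b>0$ with the following property for large $U$. If the increments of $w$ on an interval of length $T_0$ have norm at most $b$, then $\|v\|\le\eta$ at the end of that interval. By \eqref{fernique}, an interval fails this condition with probability at most $Ce^{-c'U^3}$, where $c'$ depends on $\eta$. In particular $\P(\|v(0)\|\le\eta)\to1$.

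By Lemma \ref{lem:det}(ii) and independence,
$$\P(\|v(T)-\tilde v\|<2\eta)\ge\P(\|v(0)\|\le\eta)\,\P(\|v^T-\tilde v\|<\eta).$$
This gives the large deviation lower bound. Next, divide $[0,(n+1)T_0]$ into intervals of length $T_0$. If one of the first $n$ satisfies the condition above, compare $v$ with the solution started from zero at its end. This yields
$$\P(\|u/U-\tilde v\|\le\eta)\le C^ne^{-nc'U^3}+\sum_{j=1}^n\P(\|v^{jT_0}-\tilde v\|\le2\eta).$$
Let $U\to\infty$, then $n\to\infty$, then $\eta\to0$. We obtain the upper bound for small balls, and by exponential tightness for all closed sets. Finally, the lower bound for the open complement of $\B_M$ and \eqref{tight} show that $\{V\le a\}\subset\B_M$ for large $M$.
\end{proof}

\begin{defin}
The cost of a unit shock is $I=\inf\{V(v):J(v)\ge1\}$.
\end{defin}

\begin{lem}\label{lem:I}
We have $0<I<\infty$ and $V(v)\ge IJ(v)^3$. There is $v_*$ with $V(v_*)=I$ and $v_*(0-)-v_*(0+)=1$.
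\end{lem}

\begin{proof}
A constant force $f\in H\setminus\{0\}$ produces a nonzero state at some time. Let $h_0$ be a periodic primitive of this state, and switch the force off. After a further time $t$ the state is the derivative of $\min_y\{h_0(y)+(x-y)^2/2t\}$. If it has no jump, the minimizer $y(x)$ is continuous and maps $\R$ onto $\R$. Then $h_0(y)+y^2/2t$ has a supporting line at every point and is convex. This cannot hold for all $t$, because $h_0$ is periodic and not constant. So some $v$ has $V(v)<\infty$ and $J(v)>0$.

Homogeneity now gives $I<\infty$ and $V\ge IJ^3$. The infimum is attained because the level sets of $V$ are compact and $J$ is upper semicontinuous on them. The set $\{V=0\}$ is a bounded cone, hence equals $\{0\}$, and so $I>0$. A minimizer has $J=1$ by homogeneity, and we translate its largest jump to the origin.
\end{proof}

\section{Complex singularities of the stationary solution}

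Let $\delta(u)$ be the radius of analyticity of $u$, that is, the supremum of those $r\ge0$ for which $u$ extends holomorphically to $|\Im z|<r$.

\begin{tm}\label{thm:radius}
Uniformly in $\nu\in(0,1]$,
$$\lim_{U\to\infty}U^{-3}\log\P\Big(\delta(u)\le\frac{2\pi\nu}{U}\Big)=-I .$$
\end{tm}

\begin{rk}
In particular $\delta(u)>0$ almost surely. So the Fourier coefficients of almost every sample decay exponentially, at a random rate.
\end{rk}

We prove the theorem in several steps. For a smooth mean zero function $v$ and a viscosity $\eps$, define the Cole--Hopf transform and its profile at $x\in\T$ by
$$Z(x)=\exp\Big(-\frac1{2\eps}\int_0^xv\Big),\qquad\Phi_x(\zeta)=\frac{Z(x-2\eps\zeta)}{Z(x)} .$$
Then $\Phi_x(0)=1$ and
\begin{equation}\label{profile}
\frac{\Phi_x'(\zeta)}{\Phi_x(\zeta)}=v(x-2\eps\zeta),\qquad(\log\Phi_x)''(0)=-2\eps v_x(x).
\end{equation}
Where $Z$ is holomorphic, the singularities of $v=-2\eps Z'/Z$ are exactly the zeros of $Z$. For a probability measure $\mu$ on $\R$ put $L_\mu(\zeta)=\int e^{y\zeta}\mu(dy)$.

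\begin{lem}\label{lem:local}
For all $M,R\ge1$ there are $\Lambda,b,\eps_0,C_1>0$ with the following property. Suppose that $v$ solves \eqref{det} with $\eps\le\eps_0$, $v(0)\in\B_M$ and $|w|_{4\eps\Lambda}\le b$. Then the Cole--Hopf transform of $v=v(4\eps\Lambda)$ is holomorphic in a neighborhood of $|\Im z|\le2\eps R$, and

(a) for each $x\in\T$ there is a probability measure $\mu$ on $[-2\pi M,2\pi M]$ such that $|\Phi_x-L_\mu|\le1/R$ on $|\zeta|\le R$;

(b) the defect $D(x)=\max_{|\zeta|\le R}|\Phi_x'(\zeta)-v(x)\Phi_x(\zeta)|$ satisfies $\int_\T D(x)\,dx\le C_1\eps$.
\end{lem}

\begin{proof}
Fix $x$ and put $M_1=2\pi M$,
$$q(s,\zeta)=v(4\eps s,x-2\eps\zeta),\qquad\omega(s,\zeta)=w(4\eps s,x-2\eps\zeta).$$
Then $(q-\omega)_s=(q_\zeta+q^2)_\zeta$. Hence there is a positive function $\Psi$, periodic in $\zeta$, with $\Psi(0,0)=1$, $\Psi_\zeta/\Psi=q-\omega$ and $\Psi_s/\Psi=q_\zeta+q^2$. It solves the linear equation
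\begin{equation}\label{linear}
\Psi_s=\Psi_{\zeta\zeta}+\mathcal M\Psi,\qquad\mathcal M\Psi=2(\omega\Psi)_\zeta+(\omega^2-\omega_\zeta)\Psi .
\end{equation}
The profile that we have to study is
\begin{equation}\label{PhiPsi}
\Phi_x(\zeta)=\exp\Big(\int_0^\zeta\omega(\Lambda,y)\,dy\Big)\frac{\Psi(\Lambda,\zeta)}{\Psi(\Lambda,0)} .
\end{equation}
The initial value $\Psi_0$ satisfies $\Psi_0(y+\zeta)\le e^{M_1|\zeta|}\Psi_0(y)$ for real $y,\zeta$. Choose $\eps_0$ so that $2\eps_0(R+2)\le\sigma/2$. On $|\Im\zeta|\le R+2$ we then have $|\omega|\le b$ and $|\omega_\zeta|+|\omega_{\zeta\zeta}|\le C\eps b$.

\emph{The free evolution.} Let $P_s$ be the heat semigroup, with kernel $p_s(\zeta)=(4\pi s)^{-1/2}e^{-\zeta^2/4s}$. Then
$$\frac{P_\Lambda\Psi_0(\zeta)}{P_\Lambda\Psi_0(0)}=e^{-\zeta^2/4\Lambda}L_{\mu'}(\zeta),$$
where $\mu'$ is the law of $y/2\Lambda$ when $y$ has density proportional to $p_\Lambda\Psi_0$. For real $\zeta$ the left side is at most $e^{M_1|\zeta|}$. So $L_{\mu'}(\zeta)\le e^{M_1|\zeta|+\zeta^2/4\Lambda}$. Any sequence of such measures with $\Lambda\to\infty$ therefore has a subsequence whose Laplace transforms converge locally uniformly to some $L_\mu$, with $\mu$ supported in $[-M_1,M_1]$. Consequently we can fix $\Lambda$, depending only on $M$ and $R$, so that the ratio above is always within $1/2R$ of such an $L_\mu$ on $|\zeta|\le R$. From now on constants may depend on $M$ and $R$. Note that $P_\Lambda\Psi_0(0)\ge\int p_\Lambda(y)e^{-M_1|y|}dy\ge c$.

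\emph{The effect of the force.} Put $\lambda=(R+2)/\Lambda$. Let $\mathcal Y$ be the Banach space of continuous functions on $\{0\le s\le\Lambda,\ |\Im\zeta|\le\lambda s\}$ that are holomorphic in $\zeta$ in the interior and have finite norm $\sup e^{-(M_1+1)|\Re\zeta|}|g(s,\zeta)|$. For real $\xi$ and $|\theta|\le\lambda$,
$$|p_r(\xi+i\theta r)|=e^{\theta^2r/4}p_r(\xi),\qquad|p_r'(\xi+i\theta r)|\le\Big(\frac{|\xi|}{2r}+\frac\lambda2\Big)e^{\theta^2r/4}p_r(\xi).$$
To evaluate $P_{s-s'}g(s')$ at a point with $\Im\zeta=\theta s$, move the integration to the line of height $\theta s'$ and use these bounds with $r=s-s'$. It follows that the operators
$$g\mapsto\int_0^sP_{s-s'}g(s')\,ds',\qquad g\mapsto\int_0^s\partial_\zeta P_{s-s'}g(s')\,ds'$$
are bounded on $\mathcal Y$. Likewise $\|P_\cdot g_0\|_{\mathcal Y}\le C\sup_{\R}e^{-(M_1+1)|\zeta|}|g_0(\zeta)|$.

So the Duhamel operator of $\mathcal M$ has norm at most $Cb$. For small $b$, the Neumann series solves \eqref{linear} in $\mathcal Y$. The same estimates with $\lambda=0$ show that this solution extends $\Psi$. Thus $\|\Psi\|_{\mathcal Y}\le C$ and $\|\Psi-P_\cdot\Psi_0\|_{\mathcal Y}\le Cb$. In view of \eqref{PhiPsi}, this proves the holomorphy and (a) when $b$ is small enough.

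\emph{The defect.} Let $q_0=q(0,0)$ and $\Theta=\Psi_\zeta-q_0\Psi$. Differentiating \eqref{linear} gives
$$\Theta_s=\Theta_{\zeta\zeta}+\mathcal M\Theta+2(\omega_\zeta\Psi)_\zeta+(2\omega\omega_\zeta-\omega_{\zeta\zeta})\Psi .$$
The initial value $(q(0,\zeta)-q_0)\Psi_0(\zeta)$ is bounded by $d(x)e^{(M_1+1)|\zeta|}$, where
$$d(x)=2\eps\int_\R e^{-|\xi|}\,|v_x(0,x-2\eps\xi)|\,d\xi .$$
The same Neumann series gives $\|\Theta\|_{\mathcal Y}\le C(d(x)+\eps)$. By \eqref{PhiPsi},
$$|\Phi_x'-(q_0+\omega(\Lambda,0))\Phi_x|\le C(d(x)+\eps)\qquad\text{on }|\zeta|\le R.$$
Taking $\zeta=0$, we see that $q_0+\omega(\Lambda,0)$ may be replaced here by $\Phi_x'(0)=v(x)$. So $D\le C(d+\eps)$. Finally $\int_\T d(x)\,dx=4\eps\|v_x(0)\|\le16\pi M\eps$, which proves (b).
\end{proof}

By \eqref{tight} we can fix $M\ge1$, once and for all, so that $\P(u/U\notin\B_M)\le e^{-4IU^3}$ for large $U$. Put $R_0=50+1/I$.

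\begin{defin}
Let $R\ge R_0$. A function $v$ is $R$-regular, at viscosity $\eps$, if $v\in\B_M$ and $v$ satisfies the conclusions of Lemma \ref{lem:local}. For $0<a\le I$, we let $\G(a,R)$ be the set of $R$-regular functions whose distance in $L^1$ from $\{V\le a+1/R\}$ is less than $1/R$.
\end{defin}

By \eqref{fernique}, $\P(|w|_{4\eps\Lambda}>b)\le Ce^{-cU^3/\eps}$. So Lemma \ref{lem:local}, stationarity and Proposition \ref{prop:ldp} give, for fixed $a,R$ and large $U$,
\begin{equation}\label{good}
\begin{split}
\P(u/U\text{ is not $R$-regular})&\le e^{-3IU^3},\\
\P\big(u/U\notin\G(a,R)\big)&\le e^{-(a+1/(2R))U^3}.
\end{split}
\end{equation}

\begin{lem}\label{lem:limit}
Let $\eps_n\to0$, $R_n\to\infty$, $x_n\in\T$, and let $v_n\in\G(a,R_n)$ at viscosity $\eps_n$. Along a subsequence, $x_n\to x$, $v_n\to v$ in $L^1$ with $V(v)\le a$, and the profiles of $v_n$ at $x_n$ converge locally uniformly to some $L_\mu$.

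Suppose in addition that $L_\mu(i\beta)=0$ for some $\beta\in[-\pi,\pi]$, or that $\mu$ has variance at least $1/4$. Then $a=I$, the function $v$ has a jump of size one at $x$, and
$$L_\mu(\zeta)=e^{\bar v\zeta}\cosh(\zeta/2),\qquad\bar v=\tfrac12\big(v(x+)+v(x-)\big).$$
\end{lem}

\begin{proof}
The first assertion follows from compactness, the lower semicontinuity of $V$, and (a). By \eqref{profile} and \eqref{star}, $L_\mu'(\zeta)/L_\mu(\zeta)\in[v(x+),v(x-)]$ for every real $\zeta$. Letting $\zeta\to\pm\infty$ shows that $\mu$ is supported in this interval. By Lemma \ref{lem:I}, its length is at most $(a/I)^{1/3}\le1$.

If $L_\mu(i\beta)=0$, then $\int e^{i\beta(y-\bar v)}\mu(dy)=0$, while $|\beta(y-\bar v)|\le\pi/2$ on the support of $\mu$. This forces $\mu$ to give mass $1/2$ to each of the points $\bar v\pm1/2$. The same holds if the variance is at least $1/4$. The remaining claims follow.
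\end{proof}

We next show that a unit shock does produce the maximal gradient that its size allows. Write $\kappa(v)=\max_x(-2\eps v_x)$.

\begin{prop}\label{prop:steep}
For each $\theta\in(0,1/8)$ we have $\P\big(\kappa(u/U)\ge\frac14-2\theta\big)\ge e^{-(I+o(1))U^3}$.
\end{prop}

\begin{proof}
Take $v_*$ from Lemma \ref{lem:I} and write $v_*(0\mp)=\bar v\pm1/2$. In the notation \eqref{scaling}, consider the event
$$\Omega_\eta=\{v(0)\in\B_M,\ \|v(0)-v_*\|<\eta,\ |w|_1\le\eta\}.$$
For fixed $\eta>0$, Proposition \ref{prop:ldp} and independence give $\P(\Omega_\eta)\ge e^{-(I+o(1))U^3}$.

Put $g=\phi-\bar vx+\bar v^2t/2$, with $\phi$ as in Lemma \ref{lem:det}. Then
$$g_x=v-w-\bar v,\qquad g_t=\eps v_x-\tfrac12(v^2-\bar v^2).$$
By Lemma \ref{lem:det}(iii) and the Hopf--Lax formula, on $\Omega_\eta$ the function $g$ converges uniformly, as $\eta,\eps\to0$, to
$$g_*(t,x)=\min_y\Big\{g_0(y)+\frac{(x-\bar vt-y)^2}{2t}\Big\},\qquad g_0(y)=\int_0^y(v_*-\bar v).$$
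Let $\lambda=(1-\theta)/2$, and choose $\rho>0$ so that $g_0(y)\le-\lambda|y|$ for $|y|\le2\rho$. For a small $\tau\in(0,1)$ we have
$$g_*(t,\pm\rho)<g_*(t,0)\quad(t\le\tau),\qquad g_*(\tau,x)\le-\lambda^2\tau/2\quad(|x|\le\rho).$$
The first inequality holds by continuity. For the second take $y=x-\bar v\tau\pm\lambda\tau$, with the sign of $x-\bar v\tau$.

For small $\eta,\eps$ and $t\le\tau$, the maximum $m(t)=\max_{|x|\le\rho}g(t,x)$ is thus attained only at interior points, where $v=\bar v+w$. The function $m$ is Lipschitz, and $-2m'(t)\le\kappa(v(t))+C\eta$ for almost every $t$.

By Lemma \ref{lem:det}(i), on $\Omega_\eta$ all $v(t)$ with $t\le1$ lie in a fixed set $\B_{M'}$. Apply Lemma \ref{lem:local} with $M'$ and $R=1$ on each interval $[t-t_0,t]$, where $t_0=4\eps\Lambda$. For small $\eta,\eps$, it gives $\kappa(v(t))\le C$ for $t_0\le t\le1$, by \eqref{profile} and Cauchy's estimate. Since $m(t_0)\to0$ and $\lambda^2>\frac14-\frac\theta2$, we can fix $\eta$ so that, for large $U$,
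$$\int_{t_0}^\tau\kappa(v(t))\,dt\ge\big(\tfrac14-\theta\big)\tau\qquad\text{on }\Omega_\eta .$$
Hence on $\Omega_\eta$ the set of $t\le\tau$ with $\kappa(v(t))\ge\frac14-2\theta$ has measure at least $\theta\tau/C$. Take expectations and use stationarity.
\end{proof}

\begin{proof}[{\bf PROOF OF THEOREM \ref{thm:radius}}]
The event in the theorem is $\{\delta(u/U)\le2\pi\eps\}$. Let $a<I$. We claim that for some $R$ and all small $\eps$, no $v\in\G(a,R)$ has $\delta(v)\le2\pi\eps$. Otherwise there is a sequence as in Lemma \ref{lem:limit} for which $Z_n$ has a zero $z_n$ with $|\Im z_n|\le2\pi\eps_n$. Taking $x_n=\Re z_n$, we find $L_\mu(i\beta)=0$ with $|\beta|\le\pi$. The lemma then gives $a=I$, a contradiction. The upper bound follows from the claim and \eqref{good}.

Now let $\theta>0$. We claim that for some $R$ and all small $\eps$, every $v\in\G(I,R)$ with $\kappa(v)\ge\frac14-\frac1R$ has $\delta(v)\le2\pi(1+\theta)\eps$. Otherwise apply Lemma \ref{lem:limit} to a sequence of counterexamples, with $x_n$ a point where $\kappa(v_n)$ is attained. By \eqref{profile}, $\mu$ has variance at least $1/4$, so $L_\mu(i\pi)=0$. By Hurwitz's theorem the profiles have zeros tending to $i\pi$, a contradiction.

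Proposition \ref{prop:steep} and \eqref{good} now give
$$\P\big(\delta(u)\le2\pi(1+\theta)\nu/U\big)\ge e^{-(I+o(1))U^3}-e^{-(I+1/(2R))U^3}.$$
Replace $U$ by $(1+\theta)U$, let $U\to\infty$, and then let $\theta\to0$.
\end{proof}

\section{The energy spectrum and its intermittency}

The following is the main result of the paper. Put
$$c_*=4I^{1/4}(4\pi/3)^{3/4}.$$

\begin{tm}\label{thm:spectrum}
Assume \eqref{chi} and let $p>0$. As $\nu K\to\infty$, uniformly in $\nu\in(0,1]$,
$$(\nu K)^{-3/4}\log\E\big[(\En_K/\nu^2)^p\big]\longrightarrow-c_*\,p^{3/4}.$$
\end{tm}

\begin{rk}
The numbers $\E|\hat u_k|^2$ are the Fourier coefficients of the correlation function $\E[u(0)u(x)]$. This function therefore belongs to the Gevrey class of order $4/3$ and to no class of lower order, although almost every sample is analytic.
\end{rk}

\begin{rk}
Theorem \ref{thm:spectrum} gives the intermittency predicted in \cite{Kr67,FM}. Let $u_K=\sum_{K\le|k|<2K}\hat u_ke^{ikx}$ be the filtered velocity. The spatial mean of $u_K^2$ is $2K\En_K$, and that of $u_K^4$ lies between $(2K\En_K)^2$ and $2K(2K\En_K)^2$. By translation invariance, for each fixed $\nu$ the flatness satisfies
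$$\log\frac{\E[u_K(0)^4]}{(\E[u_K(0)^2])^2}\sim(2-2^{3/4})\,c_*(\nu K)^{3/4}\qquad(K\to\infty).$$
Thus it grows like $(\E\En_K)^{-(2-2^{3/4})+o(1)}$, with an exponent that depends on neither the force nor the viscosity.
\end{rk}

\begin{rk}
Some averaging over $k$ is needed in this generality. If $\chi$ has period $\pi$, then $\hat u_k=0$ for all odd $k$. Single modes are treated in Section 6.
\end{rk}

The proof uses the following expansion of the Fourier coefficients over a bounded number of poles.

\begin{lem}\label{lem:poles}
For each $R\ge R_0$ there are $N_0$ and $C$, independent of $\eps$, with the following property. If $v$ is $R$-regular, then there is $\beta\in[2\pi,3\pi]$ such that $Z$ has $N\le N_0$ zeros $z_1,\dots,z_N$ in the strip $-2\eps\beta<\Im z<0$, counted modulo $2\pi$ and with multiplicity, and
\begin{equation}\label{poles}
\Big|\frac{\hat v_k}{\eps}-2i\sum_{j=1}^Ne^{-ikz_j}\Big|\le Ce^{-4\pi\eps k}\qquad\text{for all }k\ge1/\eps .
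\end{equation}
\end{lem}

\begin{proof}
Put $G_x=\Phi_x'-v(x)\Phi_x$, so that $|G_x|\le D(x)$ on $|\zeta|\le R$. On this disc $|\Phi_x|\le C$ by (a). Since $\Phi_x(0)=1$, Jensen's formula shows that the number $n(x)$ of zeros of $\Phi_x$ in $|\zeta|\le R/2$ is at most $C$. Moreover
$$\big(e^{-v(x)\zeta}\Phi_x\big)'=e^{-v(x)\zeta}G_x .$$
Integrating from $0$ to a zero of $\Phi_x$, we see that $n(x)\ge1$ implies $D(x)\ge c$. So $n\le CD$, and $\int_\T n(x)\,dx\le C\eps$ by (b). Each zero of $Z$ with $|\Im z|\le\eps R/2$ contributes at least $\eps R$ to this integral. Hence there are at most $N_0$ such zeros.

Since $R/2\ge25>6\pi+1$, we can choose $\beta\in[2\pi,3\pi]$ so that the line $\Im z=-2\eps\beta$ is at distance at least $c\eps$ from all zeros. Then $|\Phi_x(i\beta)|\ge c$ for all $x$. Indeed, the profiles form a normal family of functions equal to $1$ at the origin, and a limit that vanished on the line would contradict Hurwitz's theorem. By \eqref{profile} and Cauchy's estimate,
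$$2\eps\,|v'(x-2i\eps\beta)|=|(G_x/\Phi_x)'(i\beta)|\le CD(x).$$
So the integral of $|v'|$ over one period of the line is at most $C$, by (b).

Move the contour in the definition of $\hat v_k$ down to this line. The residue of $v=-2\eps Z'/Z$ at a zero of $Z$ is $-2\eps$ times the multiplicity, so the poles contribute $2i\eps\sum_je^{-ikz_j}$. After an integration by parts, the integral over the line is at most $Ck^{-1}e^{-2\eps\beta k}$. This proves \eqref{poles}.
\end{proof}

\begin{proof}[{\bf PROOF OF THEOREM \ref{thm:spectrum}}]
Write $\Gamma=\nu K$ and $X=\En_K/\nu^2$. For $v=u/U$ we have $\hat v_k/\eps=\hat u_k/\nu$. Note also that
\begin{equation}\label{min}
\min_{s>0}\Big(\frac{4\pi p}{s}+Is^3\Big)=c_*\,p^{3/4}.
\end{equation}

\emph{Upper bound.} Let $a<I$, and let $\Omega_U$ be the event that $u/U$ is $R_0$-regular and $\delta(u)>2\pi\nu/U$. By Theorem \ref{thm:radius} and \eqref{good}, $\P(\Omega_U^c)\le e^{-aU^3}$ for large $U$. On $\Omega_U$, Lemma \ref{lem:poles} gives $|\hat u_k|/\nu\le Ce^{-2\pi\nu k/U}$ for $\nu k\ge U$. So $X\le Ce^{-4\pi\Gamma/U}$ there if $U\le\Gamma$. We also have $|\hat u_k|\le2k^{-1}\max u_x$. By \eqref{tight} with $U=1$, all moments of $X$ are therefore bounded uniformly for $\Gamma\ge1$.

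Fix $\tau>0$ and $n$, and put $U_j=j\tau\Gamma^{1/4}$. Split the probability space according to the first $j\le n$ for which $\Omega_{U_j}$ occurs. Using the Cauchy--Schwarz inequality where there is no such $j$, we get for large $\Gamma$
$$\E X^p\le C\sum_{j=1}^n\exp\Big(-\Gamma^{3/4}\Big[\frac{4\pi p}{j\tau}+a(j-1)^3\tau^3\Big]\Big)+C\exp\Big(-\frac a2(n\tau)^3\Gamma^{3/4}\Big).$$
Let $\Gamma\to\infty$, $n\to\infty$, $\tau\to0$ and $a\to I$, in this order, and use \eqref{min}.

\emph{Lower bound.} Fix $s>0$ and $\theta\in(0,1/3)$, and put $U=s\Gamma^{1/4}$. Then $\eps K=\Gamma^{3/4}/s\to\infty$. By Theorem \ref{thm:radius} and \eqref{good}, with probability at least $e^{-(I+o(1))U^3}$ the function $v=u/U$ is $R_0$-regular and $\delta(v)\le2\pi\eps$. We work on this event. The zeros of $Z$ come in conjugate pairs, so one of the zeros in \eqref{poles} has $|\Im z_j|\le2\pi\eps$.

To rule out cancellation, fix an integer $m\ge N_0/\theta$. There is $c>0$ such that, for $1\le N\le N_0$ and any complex numbers $\lambda_1,\dots,\lambda_N$,
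\begin{equation}\label{turan}
|\lambda_1^l+\dots+\lambda_N^l|\ge c\max_j|\lambda_j|^l\qquad\text{for some }l\in\{m+1,\dots,m+N\}.
\end{equation}
This is a weak form of Tur\'an's second main theorem \cite{Tu}. It follows by compactness, since by Vandermonde's determinant $N$ consecutive power sums vanish only if all $\lambda_j$ do.

Apply \eqref{turan} to $\lambda_j=e^{-ihz_j}$ for each integer $h\in[K/m,(1+\theta)K/m]$. We obtain an integer $k=lh\in[K,(1+3\theta)K]$ with
$$\Big|\sum_je^{-ikz_j}\Big|\ge ce^{-2\pi\eps k}.$$
Each $k$ arises from at most $N_0$ values of $h$, and $K\ge\Gamma\to\infty$. So this inequality holds for at least $cK$ values of $k$. For them the error in \eqref{poles} is negligible, because $\eps k\to\infty$. Hence $X\ge ce^{-4\pi(1+3\theta)\eps K}$ on our event, and
$$\E X^p\ge\exp\Big(-\Gamma^{3/4}\Big[\frac{4\pi p(1+3\theta)}{s}+Is^3+o(1)\Big]\Big).$$
Let $\theta\to0$ and choose $s$ as in \eqref{min}.
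\end{proof}

\section{Individual modes and the value of the constant}

In this section we evaluate $c_*$ and remove the averaging over $k$ for a class of forces. Put
$$I_0=\frac1{18\pi\chi(0)} .$$

\begin{tm}\label{thm:modes}
(i) We always have $I\ge I_0$. Equality holds if $\chi''$ is nondecreasing on $[0,\pi]$.

(ii) Suppose that $I<2I_0$, and let $p>0$. As $\nu k\to\infty$, uniformly in $\nu\in(0,1]$,
$$(\nu k)^{-3/4}\log\E\big[|\hat u_k/\nu|^{2p}\big]\longrightarrow-c_*\,p^{3/4}.$$
\end{tm}

\begin{rk}
The condition in (i) holds if $\chi_1\ge\sum_{k\ge2}k^4\chi_k$, since $|\sin kx|\le k\sin x$ on $[0,\pi]$. In particular it holds when only the first mode is forced. Under this condition
$$\log\frac{\E|\hat u_k|^2}{\nu^2}\sim-\frac83\Big(\frac{2\pi^2}{3\chi(0)}\Big)^{1/4}(\nu k)^{3/4}.$$
The force enters only through the mean rate of energy dissipation, $\nu\E[u_x^2]=\chi(0)/2$. We do not know whether the conclusion of (ii) holds whenever $\chi$ has least period $2\pi$.
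\end{rk}

Define
$$\Sigma(r)=2(\chi(0)-\chi(r)),\qquad A(\ell)=\int_0^\ell\Sigma(r)\,dr .$$
Then $A(\ell)+A(2\pi-\ell)=A(2\pi)=4\pi\chi(0)$, and $I_0=2/(9A(2\pi))$. The next lemma uses the balance equation for velocity increments of Polyakov \cite{Po} and of E and Vanden Eijnden \cite{EV}. We keep only the sign of the viscous term.

\begin{lem}\label{lem:incr}
If $V(v)<\infty$, $x\in\T$ and $0<\ell\le2\pi$, then
$$\big(v((x+\ell)-)-v(x+)\big)_+^3\le\tfrac92A(\ell)V(v).$$
\end{lem}

\begin{proof}
Let $\Delta(x)=u(x+\ell)-u(x)$, and put $m_j(\ell)=\E[\Delta(0)_+^j]$ for $j\ge1$ and $m_0=1$. The transport term in the equation for $\Delta$ is $u\Delta_x+\Delta\,\partial_\ell\Delta$. For a $C^2$ function $\psi$, integration by parts gives
$$\int_\T\psi'(\Delta)(u\Delta_x+\Delta\,\partial_\ell\Delta)\,dx=\int_\T\big(\Delta\psi'(\Delta)-\psi(\Delta)\big)\,\partial_\ell\Delta\,dx .$$
If $\psi$ is convex, the viscous term contributes $-\nu\int\psi''(\Delta)\Delta_x^2\,dx\le0$.

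Apply It\^o's formula to $\int\psi(\Delta)\,dx$ with $\psi(y)=y_+^j$, $j\ge2$. For $j=2$, approximate $\psi$ by convex $C^2$ functions with $\psi''\le2$. Stationarity and translation invariance give
$$\frac{j-1}{j+1}\,m_{j+1}'(\ell)\le\frac{j(j-1)}2\,\Sigma(\ell)\,m_{j-2}(\ell).$$
With $j=3n-1$ we obtain $m_{3n}'\le\frac92n^2\,\Sigma\,m_{3n-3}$. Since $m_{3n}(0)=0$, induction gives $m_{3n}(\ell)\le n!\,(9A(\ell)/2)^n$. Therefore
\begin{equation}\label{cubic}
\E\exp\big(\lambda\Delta(0)_+^3\big)\le\big(1-\tfrac92\lambda A(\ell)\big)^{-1}\qquad\text{for }0<\lambda<\frac2{9A(\ell)} .
\end{equation}

Let $x_1<x_2<x_1+2\pi$ be continuity points of $v$, and let $0<y<v(x_2)-v(x_1)$. Choose $M'$ so large that the bound \eqref{tight} for $\B_{M'}$ is negligible compared with $e^{-(V(v)+1)U^3}$. By \eqref{star}, every smooth element of $\B_{M'}$ close enough to $v$ increases by more than $y$ from $x_1$ to $x_2$. So Proposition \ref{prop:ldp} gives
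$$\P\big(u(x_2)-u(x_1)>yU\big)\ge e^{-(V(v)+o(1))U^3}.$$
Comparison with \eqref{cubic} yields $y^3\le\frac92A(x_2-x_1)V(v)$. Now let $x_1\downarrow x$ and $x_2\uparrow x+\ell$.
\end{proof}

\begin{proof}[{\bf PROOF OF THEOREM \ref{thm:modes}}]
(i) Lemma \ref{lem:incr} with $\ell=2\pi$ says that $V\ge I_0J^3$. Hence $I\ge I_0$.

Suppose that $\chi''$ is nondecreasing on $[0,\pi]$. We construct forces that attain this bound in the limit. Take a small $r_0>0$, so that $\Sigma(r_0)>0$, and put $B(r)=A(r)-A(r_0)$. Let $r(t)$ be the strictly increasing solution of $\dot r=B(r)^{2/3}$ with $r(0)=r_0$. It reaches $2\pi-r_0$ at a finite time $T$. Put $Y=r/2$ and
$$f(t,y)=\tfrac23B(r(t))^{1/3}\big[\chi(y-Y(t))-\chi(y+Y(t))\big].$$
Then $\dot Y(0)=0$ and $\ddot Y=\frac13B(r)^{1/3}\Sigma(r)=f(t,Y)$. With $B_1=B(2\pi-r_0)$,
$$\frac12\int_0^T\|f\|_H^2\,dt=\frac29\int_0^TB(r)^{2/3}\Sigma(r)\,dt=\frac29B_1 .$$
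The function $f(t,\cdot)$ is odd and vanishes at $0$ and $\pi$. By our assumption it is concave on $[0,\pi]$, because there $y-Y$ is at least as close to $0$ on the circle as $y+Y$ is.

We check that $Y$ is a minimizer in \eqref{lax}, with $F(t,y)=\int_0^yf$. Put $Q=\pi-Y$ and $q=f(t,Y)/Q\ge0$, so that $\ddot Q=-qQ$. By concavity, $f(t,\pi-z)/z$ is nonincreasing on $(0,\pi]$. Hence
$$z\mapsto F(t,\pi-z)+\tfrac12q(t)z^2$$
has its minimum over $[0,\pi]$ at $z=Q(t)$. Since $F$ is even and periodic, its minimum over $\R$ is attained at $z=\pm Q(t)$. Also, since $\dot Q(0)=0$, every path $z(t)$ satisfies
$$\int_0^T(\dot z^2-qz^2)\,dt=\frac{\dot Q(T)}{Q(T)}\,z(T)^2+\int_0^T\Big(\dot z-\frac{\dot Q}{Q}z\Big)^2dt .$$
Taking $\gamma=\pi-z$ in \eqref{lax}, we conclude that
$$h(\pi-z)\ge\text{const}+\frac{\dot Q(T)}{2Q(T)}\,z^2,\qquad\text{with equality at }z=\pm Q(T).$$
As $h$ is semiconcave, it is differentiable at these two points. So $\mathcal S_T(f)$ takes the values $\pm\dot Y(T)$ at $\pi\mp r_0/2$, and it drops by $\dot r(T)=B_1^{2/3}$ between them.

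These states lie in the compact set $\{V\le\frac29A(2\pi)\}$. By \eqref{star}, any limit of them as $r_0\to0$ has a jump of size at least $A(2\pi)^{2/3}$. Lemma \ref{lem:I} gives $IA(2\pi)^2\le\frac29A(2\pi)$, that is, $I\le I_0$.

(ii) The proof of the upper bound in Theorem \ref{thm:spectrum} applies unchanged to $X=|\hat u_k/\nu|^2$. For the lower bound we show that a single pole dominates.

First, a function $v$ with $V(v)\le I$ has at most one jump of size one. Indeed, suppose it has such jumps at $x$ and $x+\ell$. Its increments over the two arcs between these points add up to $2$. Lemma \ref{lem:incr} and the concavity of the cube root give
$$2\le\big(\tfrac92V(v)\big)^{1/3}\big(A(\ell)^{1/3}+A(2\pi-\ell)^{1/3}\big)\le2\big(\tfrac94A(2\pi)V(v)\big)^{1/3}.$$
Thus $V(v)\ge2I_0>I$, a contradiction.

Next we claim that for some $R$ and all small $\eps$, the Cole--Hopf transform of any $v\in\G(I,R)$ has at most one zero, modulo $2\pi$ and with multiplicity, in the strip
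$$-2\pi(1+1/R)\eps\le\Im z<0 .$$
If not, there is a sequence as in Lemma \ref{lem:limit} with two such zeros $z_n$ and $z_n'$. Apply that lemma at $x_n=\Re z_n$ and at $x_n'=\Re z_n'$. Both points converge to the unique unit jump of the limit $v$, and both profiles converge to $e^{\bar v\zeta}\cosh(\zeta/2)$.

Suppose that $(x_n'-x_n)/\eps_n$ is bounded along a subsequence. This contradicts Hurwitz's theorem, because $\cosh(\zeta/2)$ has only one zero with $0\le\Im\zeta\le\pi$, and that zero is simple. So we may assume that $(x_n'-x_n)/\eps_n\to+\infty$. By \eqref{profile},
$$v_n(x_n'-2\eps_n)-v_n(x_n+2\eps_n)\longrightarrow\tanh(1/2)>0 .$$
For large $n$ the first point lies to the right of the second, and their distance tends to zero. This contradicts $v_n\in\B_M$ and proves the claim.

Now put $U=s(\nu k)^{1/4}$. By Theorem \ref{thm:radius} and \eqref{good}, with probability at least $e^{-(I+o(1))U^3}$ we have both $u/U\in\G(I,R)$ and $\delta(u)\le2\pi\eps$. On this event the claim and Lemma \ref{lem:poles} give, for large $\nu k$,
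$$|\hat u_k|/\nu\ge2e^{-2\pi\eps k}-Ce^{-2\pi(1+1/R)\eps k}\ge e^{-2\pi\eps k}.$$
Choosing $s$ as in \eqref{min} completes the proof.
\end{proof}

\end{document}
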